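# Provable and optimal gains of quantum-classical error correction in time series forecasting

Claude

*Autonomous unpublished manuscript*

## Abstract

A recent study found that a quantum forecaster followed by a classical error corrector (Q+C) beat selected classical baselines on most of seven datasets. We prove an unconditional version of this finding and determine how large the effect can be. For every large $m$, we construct a seasonal series on which a Q+C model with $O(\log m)$ qubits and $O(\log^2 m)$ bits gains nearly 100% in mean squared error over every classical forecaster with $m$ bits of memory. The quantum model alone also fails on this series, as does the reverse arrangement C+Q. We then consider all series with $b$ bits per observation. When $s\gg\log^2 m$ and $sb\ll m$, the largest error reduction that $s$ qubits can achieve over $m$ bits is $(1+o(1))\,sb\ln 2/(2m)$. A Q+C model attains this value with only $O(\log m)$ of its memory being quantum. The results are theoretical and use no complexity assumptions.

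## 1 Introduction

Time series forecasting often benefits from dividing the work between models. In the error correction scheme, one model predicts the series, a second model predicts the errors of the first, and the two predictions are added [1].

De Carvalho et al. [2] placed a quantum model in the first stage. In mean squared error (MSE), their selected Q+C model beat the selected classical single model (C) on five of seven datasets, and the selected classical-classical hybrid (C+C) on four. Their premise was that some time patterns require quantum phenomena, while others can be left to a classical corrector. A comparison with three neural architectures cannot establish this premise, because another classical model might close the gap. It also leaves open whether the order of the stages matters, and how much can be gained.

Comparisons with all classical models become possible when memory is the limited resource. The hidden matching problem separates quantum from classical memory exponentially [3]. Memory advantages are also known for sequence translation and modeling [4, 5], learning from streamed samples [6], sequence classification [7], and relational queries to language models [8]. Cumulative prediction scores of qubits and bits over a finite test are compared in [9]. A forecaster, however, is scored at every step of an unending series, including the steps spent reading data. Repeating hidden matching against $m$ classical bits gives only one predictable bit every $\Omega(m^2)$ steps.

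In the opposite direction, Feder, Merhav and Gutman [10] showed that a long sliding window nearly matches any finite-state predictor; see also [11]. Cifuentes et al. [12] extended this to quantum predictors. For MSE on binary series, their argument limits the advantage of $s$ qubits over $m$ bits to $O(s/m)$. To our knowledge, it was not known whether any quantum forecaster reaches this limit against all classical forecasters.

In this work, we show that the limit is reached, including its leading constant, by the Q+C scheme. The quantum stage solves hidden matching instances, and its forecasting errors reveal a short key. The corrector reuses that key to predict a long stretch of the series, so the cost of the quantum stage becomes negligible.

The tools are established ones. Key reuse comes from bounded-storage cryptography [13, 14], where a preliminary phase that supplies the key has also been studied [15]. We use the extractor of [16] and the soft-covering argument of [17]. Our contributions are the forecasting construction, the separation between the two orders of the stages, and the matching lower bound on the advantage.

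## 2 Results

### 2.1 Error-correction-based models with bounded memory

A series $y_1,y_2,\dots$ is a random sequence with finitely many possible values in $[0,1]$. It does not react to the forecasts. We write $\log$ for the base-2 logarithm.

A *forecaster with $s$ qubits* keeps an $s$-qubit register between steps. At step $t$, it measures the register with a quantum instrument and computes $\hat y_t$ from the outcome. It then receives $y_t$ and applies a channel that may depend on $y_t$ and on the outcome. Classical bits count as qubits, and a *classical forecaster* has only bits. Operations may depend on $t$, may be tailored to the law of the series, and may take unlimited computation. Performance is

$$P=\limsup_{\tau\to\infty}\frac1\tau\sum_{t=1}^{\tau}\mathbb E\,(y_t-\hat y_t)^2 .$$

As in [2], a *Q+C model* outputs $\hat y^Q_t+\hat e^C_t$. The classical corrector C observes only the past errors $e_i=y_i-\hat y^Q_i$ of the quantum stage Q. The percentage gain over a baseline is $100\,(P_{\rm base}-P_{\rm Q+C})/P_{\rm base}$.

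One definition covers all our baselines. A *classical-first system with $m$ bits and $q$ qubits* has two registers:

- The first has $m$ bits. It is updated from its own content, the time, the new observation, and a random tape independent of the series.
- The second has $q$ qubits. It is operated with read access to the first register, the tape and the new observation, and it issues the forecast.

With $q=0$, this includes every classical forecaster with $m$ bits: single models, C+C models, longer cascades and ensembles. With $m=0$, it includes quantum single models. In general, it includes C+Q models, in which a quantum stage corrects a classical one.

### 2.2 A Q+C model that outperforms every classical-first system

**Theorem 1.** *For every sufficiently large $m$ and every $1\le n\le m$, there is a series with values in $\{0,1/m,1\}$, made of independent and identically distributed cycles of length at most $m^{14}$, with the following properties.*

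1. *A Q+C model with $O(\log m)$ qubits in Q and $n+O(\log^2 m)$ bits in C has $P\le 3/m^2$.*
2. *Every classical-first system with $m$ bits and at most $n/3$ qubits has $P\ge n/(50m)$.*

*The gain over each such system is therefore at least $100\,(1-150/(nm))$ percent.*

Table 1 takes $n=\lceil\log^2m\rceil$, so that the quantum stage has fewer than $n/3$ qubits.

**Table 1.** Guarantees on one and the same series.

| Model | Qubits | Bits | MSE |
|---|---|---|---|
| Q+C | $O(\log m)$ | $O(\log^2m)$ | at most $3/m^2$ |
| Any C or C+C | 0 | $m$ | at least $\log^2m/(50m)$ |
| Any Q | as in Q+C | 0 | at least $\log^2m/(50m)$ |
| Any C+Q | as in Q+C | $m$ | at least $\log^2m/(50m)$ |

Both components are needed, and the quantum one must come first. Taking $n=\lfloor m/100\rfloor$ instead gives a constant absolute MSE gap, still with $O(\log m)$ qubits and with about one hundredth of the baseline's memory.

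### 2.3 How far the classical capacity can be augmented

Percentage gains depend on the amount of irreducible noise, so we next consider absolute gains. For a given series, subtract the best MSE achievable with $s$ qubits from the best MSE achievable with $m$ bits. Let $\Gamma(s,m,b)$ be the supremum of this difference over all series with at most $2^b$ values.

**Theorem 2.**

1. *For all $s,m,b\ge1$, we have $\Gamma(s,m,b)\le \dfrac{\ln2}{2}\cdot\dfrac{sb}{m}$.*
2. *If $m\to\infty$, $s/\log^2m\to\infty$ and $sb/m\to0$, then*
$$\Gamma(s,m,b)=(1+o(1))\,\frac{\ln 2}{2}\cdot\frac{sb}{m}.$$
3. *There is a constant $c_0$ such that $\Gamma(s,m,b)=\Theta(\min\{1,sb/m\})$ for all large $m$, all $s\ge c_0\log^2m$ and all $b\le m$.*

*The lower bounds in parts 2 and 3 are attained by Q+C models with total memory at most $s$, whose quantum stage has $O(\log m)$ qubits.*

Part 1 adapts [10, 12] to squared error. Parts 2 and 3 are the new statements. They show that no other architecture, even a fully quantum one, has a larger maximal advantage than Q+C, to leading order in the range of part 2. In that range, about $sb\ln2/(2\varepsilon)$ bits are necessary and sufficient to come within $\varepsilon$ of every $s$-qubit forecaster.

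The number of qubits also has the optimal order when cycles have polynomial length.

**Proposition 3.** *On a series made of independent cycles of length $T$, every forecaster with $q$ qubits and $c$ bits is matched to within $m^{-2}$ by a classical forecaster with $c+\lceil4^q\log(3Tm^2)\rceil$ bits. Hence, if $T=m^{O(1)}$ and $c\le m/2$, an advantage above $m^{-2}$ over all $m$-bit classical forecasters requires $q\ge\frac12\log m-O(\log\log m)$.*

## 3 Discussion

Under a memory constraint, the premise of [2] holds. There are series with one pattern that a small quantum model can read and much larger classical models cannot. Removing that pattern exposes a second one, which requires a larger memory but no quantum operations. The comparison covers all classical architectures, and the resulting gain is asymptotically the largest possible.

The results also restrict where such an advantage can occur. On a fixed alphabet, a constant MSE gap allows only a constant-factor saving in memory. An exponential saving at a constant gap requires high-precision observations, and Theorem 2 shows that it then occurs.

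Our quantum stage keeps its register between observations, whereas the circuits of [2] read a fixed window. Their hybrid forecast is a function of the last $n_Q+n_C$ observations, where $n_Q$ and $n_C$ are the two window lengths. A classical forecaster storing those observations can reproduce it, so a persistent register is essential for the advantage studied here.

The scope of the results is limited in several ways. The series are constructed for the proof, their cycles are long, and the qubits are noiseless. For all models, we count only the memory retained between steps, not the description of the update rules. The theorems concern capacity and do not show that training would find these models. We ran no experiments and claim no improvement on the seven datasets of [2]. Shorter cycles, noise tolerance and trainability are natural next questions.

## 4 Methods

Throughout, $m$ is sufficiently large, $1\le n\le m$ and $1\le b\le m$. Distances between distributions are total variation distances.

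### 4.1 Quantum models

Let $D$ be the power of two with $m^9\le D<2m^9$. A *trial with secret bit $\sigma$* is a sequence of binary observations with two parts:

1. A uniform string $x\in\{0,1\}^D$.
2. A uniformly random list of $D/4$ disjoint pairs $\{i,j\}\subset\{1,\dots,D\}$. Each pair is written in binary and followed by the label $x_i\oplus x_j\oplus\sigma$.

The quantum stage runs the hidden matching protocol of [3]. It starts from the uniform superposition on $\log D$ qubits and multiplies $|i\rangle$ by $(-1)^{x_i}$ when $x_i$ arrives. For each pair, it measures the projectors onto $(|i\rangle\pm|j\rangle)/\sqrt2$ and their common complement.

The pairs are disjoint, so some pair is detected with probability $(D/4)(2/D)=1/2$. The observed sign gives $x_i\oplus x_j$ exactly, and the label then gives $\sigma$. After $\lceil3\log m\rceil$ independent trials with the same secret, Q knows $\sigma$ except with probability at most $m^{-3}$. Including buffers and a counter, it uses $O(\log m)$ qubits.

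For classical memories we use the following result, which is Theorem 1 of the arXiv version of [3] with $\alpha=1/4$.

**Fact 4.** *There is a constant $\gamma>0$ with the following property. Let $x$ be uniform on a subset of $\{0,1\}^D$ of size at least $2^{D-c}$, where $1\le c\le2\gamma\varepsilon\sqrt D$. Choose $D/4$ disjoint pairs uniformly and independently of $x$. Then the pairs together with their parities $x_i\oplus x_j$ are within $\varepsilon$ of the pairs together with independent uniform bits.*

### 4.2 Classical models

The corrector is a linear filter over $\mathbb F_2$, selected by a short key. We use the extractor of Trevisan and of Raz, Reingold and Vadhan [16]. Section A.2 proves the form that we need.

**Lemma 5.** *Let $m+2n+64\log m\le N\le5m$. There are $u=O(\log m)$ and matrices $A_\kappa\in\mathbb F_2^{n\times N}$, indexed by keys $\kappa\in\{0,1\}^{2u^2}$, with the following property. Let $R\in\mathbb F_2^N$, $\kappa$, and $U\in\mathbb F_2^n$ be independent and uniform, and let $W$ be any $m$-bit function of $R$. Then $(\kappa,W,A_\kappa R)$ is within $2m^{-15}$ of $(\kappa,W,U)$.*

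A corrector that holds $\kappa$ computes $A_\kappa R$ as $R$ arrives, adding the corresponding column of $A_\kappa$ for each nonzero bit. It needs $n+O(\log^2m)$ bits.

### 4.3 Datasets

Each series is specified by two ingredients:

- A set $\mathcal A\subset[0,1]$ of $2^b$ *carrier values*. Let $v$ be the variance of a uniform element of $\mathcal A$.
- An *event rule*, which maps $z\in\{0,1\}^n$ to $L\le m$ binary observations $Y_1,\dots,Y_L$, possibly with independent noise.

Set
$$K=\left\lceil\frac{m+2n+64\log m}{b}\right\rceil,\qquad N=Kb\le 5m,\qquad B=K+L .$$
Each cycle draws a fresh uniform key $\kappa$ and has two phases.

**Opening phase.** Write $\kappa$ as $u^2$ digits in $\{1,2,3,4\}$. Replace each digit by the four-bit word with a single 1 in that position, obtaining $\nu_1,\dots,\nu_{4u^2}$. For each $i$, draw a fresh uniform bit $\sigma_i$. Emit $\lceil3\log m\rceil$ trials with secret $\sigma_i$, followed by the *check observation* $\sigma_i\oplus\nu_i$. This phase has length $T_0=O(D\log^4m)\le m^{10}$.

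**Main phase.** Emit $J=m^{12}$ blocks. Block $j$ starts with $K$ independent uniform carrier values, which encode a string $R_j\in\{0,1\}^N$. It ends with the $L$ events generated from $z_j=A_\kappa R_j$.

The cycle length $T=T_0+JB$ satisfies $T\le m^{14}$ and $T_0/T\le m^{-2}$.

**The Q+C model.** At each check observation, Q forecasts $\sigma_i$, or 0 if no pair was detected. It forecasts 0 at all other steps. When Q has found every $\sigma_i$, it is correct at three of every four check observations, and $|e_t|=\nu_i$. The corrector thus reads $\kappa$ from the positions of the quantum errors. It outputs 0 during the opening phase.

In the main phase, $e_t=y_t$. The corrector outputs the mean of $\mathcal A$ at carriers, accumulates $z_j$, and outputs $\mathbb E[Y_i\mid z_j]$ at events. If Q failed, it proceeds with an arbitrary key.

## A Supplementary information

Entropies and divergences below are measured in nats.

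### A.1 The value of a memory register

**Lemma 6.** *Let $W$ and $Y_1,\dots,Y_L\in[0,1]$ be classical variables, in a joint classical-quantum state with a $q$-qubit register $\mathsf M$. Suppose that each $\hat Y_i$ is the outcome of a measurement of $\mathsf M$ chosen from $(W,Y_{<i})$. Then*
$$\sum_{i=1}^L\mathbb E\,(Y_i-\hat Y_i)^2\ \ge\ \sum_{i=1}^L\mathbb E\operatorname{Var}(Y_i\mid W,Y_{<i})-\frac{q\ln2}{2}.$$

*Proof.* Let $\mu_i=\mathbb E[Y_i\mid W,Y_{<i}]$ and $\mu_i'=\mathbb E[Y_i\mid W,Y_{<i},\hat Y_i]$. Then
$$\mathbb E\,(Y_i-\hat Y_i)^2\ge\mathbb E\,(Y_i-\mu_i')^2=\mathbb E\operatorname{Var}(Y_i\mid W,Y_{<i})-\mathbb E\,(\mu_i'-\mu_i)^2 .$$
The means of two laws on $[0,1]$ differ by at most their distance. Pinsker's inequality and data processing therefore give
$$\mathbb E\,(\mu_i'-\mu_i)^2\le\tfrac12I(Y_i;\hat Y_i\mid W,Y_{<i})\le\tfrac12I(Y_i;\mathsf M\mid W,Y_{<i}).$$
By the chain rule, the last terms sum to $\frac12I(Y_1,\dots,Y_L;\mathsf M\mid W)$. This is at most $\frac12q\ln2$ by Holevo's bound. ∎

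The lemma applies to a forecaster over any stretch of time, with $\mathsf M$ its register at the start of the stretch. Indeed, for fixed $Y_{<i}$, all operations leading to $\hat Y_i$ compose into a single measurement of $\mathsf M$.

*Proof of Theorem 2, part 1.* Let $w=\lfloor m/b\rfloor$. A classical forecaster with $m$ bits can store the last $w$ observations and output the conditional mean given them.

Divide time into stretches of $w+1$ steps. Within a stretch, this forecaster sees all earlier observations of the stretch. By Lemma 6 with constant $W$, its total expected error there exceeds that of any $s$-qubit forecaster by at most $s\ln2/2$. Dividing by $w+1>m/b$ gives the claim. ∎

### A.2 Construction of the filter

*Proof of Lemma 5.* Put $\varepsilon=m^{-15}$, $\delta=\varepsilon/n$ and $\theta=\delta^2/2$. Let $u$ be the least integer with $2^u\ge2(N+2)/\theta^2$, so that $u=O(\log m)$.

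By Hoeffding's inequality and a union bound, there are vectors $g_a\in\mathbb F_2^N$, for $a\in\{0,1\}^u$, such that
$$\bigl|\mathbb E_a(-1)^{g_a\cdot R}\bigr|\le\theta\qquad\text{for all }R\ne0 .$$
Write $\chi_R(a)=(-1)^{g_a\cdot R}$. Suppose that a function $F:\{0,1\}^u\to\{\pm1\}$ has correlation above $\delta$ with $\chi_R$ for $r\ge1$ different strings $R$. Applying Cauchy–Schwarz to the sum of these functions gives $r^2\delta^2<r+r^2\theta$. Hence
$$r<2/\delta^2. \tag{1}$$

Divide the key positions into $u$ groups of size $2u$. Choose sets $S_1,\dots,S_n$ in order, each containing one position from every group. A random choice of $S_i$ has $\mathbb E\,2^{|S_i\cap S_j|}=(1+1/(2u))^u<2$ for each $j<i$. We can therefore ensure that
$$\sum_{j<i}2^{|S_i\cap S_j|}\le2n\qquad\text{for all }i. \tag{2}$$
Let row $i$ of $A_\kappa$ be $g_a$ with $a=\kappa|_{S_i}$.

Except with probability at most $\varepsilon$, the value of $W$ has a preimage $X$ with
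$$|X|\ge\varepsilon2^{N-m}\ge4^nm^{49}.$$
It suffices to show that, for $R$ uniform on such a set and $z=A_\kappa R$, the pair $(\kappa,z)$ is within $\varepsilon$ of uniform.

Suppose it is not. Replacing the bits of $z$ by uniform bits one at a time gives an index $i$ and a sign function $f$ with
$$\mathbb E\bigl[f(\kappa,z_{<i})(-1)^{z_i}\bigr]>2\delta .$$
Fix the key bits outside $S_i$ so that this inequality is preserved. Each $z_j$ with $j<i$ is then a function of $a=\kappa|_{S_i}$, described by a table of $2^{|S_i\cap S_j|}$ bits. By (2), as $R$ varies, the map $a\mapsto f(\kappa,z_{<i})$ ranges over at most $4^n$ functions.

For more than a $\delta$ fraction of the strings $R\in X$, this function has correlation above $\delta$ with $\chi_R$. By (1), $\delta|X|<4^n\cdot2/\delta^2$. Thus $|X|<2\cdot4^nm^{48}$, a contradiction. ∎

### A.3 The key remains hidden from the classical register

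Consider a classical-first system and one cycle. Condition on the random tape and on the content of the first register at the start of the cycle. Both are independent of the cycle. Let $W_j$ be the content of the first register just after the carriers of block $j$.

**Lemma 7.** *For every $j$, the pair $(z_j,W_j)$ is within $m^{-2}$ of a pair whose first component is uniform and independent of the second.*

*Proof.* Define a surrogate cycle by replacing all trial labels and all strings $z_j$ with fresh uniform bits. In the surrogate, each $\sigma_i$ appears only in $\sigma_i\oplus\nu_i$. Hence $\kappa$ is independent of all observations, and so of the register.

We compare the two cycles one segment at a time. During the opening phase, we track the joint law of $\kappa$, all the $\sigma_i$, and the register. Afterwards, we track $\kappa$ and the register. These quantities form a Markov chain from one segment to the next.

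Applying the same transition to two laws cannot increase their distance. Each segment therefore adds at most the distance between its real and surrogate transitions, both applied to the *surrogate* law.

*A trial.* Fix the tracked quantities at its start. The register after reading $x$ is an $m$-bit function of $x$. Except with probability at most $m^{-3}$, its preimage has size at least $2^{D-c}$, where $c=m+3\log m$.

Since $\sqrt D\ge m^{4.5}$, Fact 4 applies with $\varepsilon=m^{-3}$. Adding the fixed secret to every parity preserves the distance to uniform. The trial therefore adds at most $2m^{-3}$.

*A check observation.* The two transitions are identical, so nothing is added.

*A block.* Under the surrogate law, $\kappa$ is uniform and independent of the incoming register. Condition on that register. Then $W_j$ is an $m$-bit function of the fresh string $R_j$.

By Lemma 5, replacing $z_j$ with a uniform string changes the law of $(\kappa,W_j,z_j)$ by at most $2m^{-15}$. The outgoing register is generated from $(W_j,z_j)$ in the same way in both cycles. The block therefore adds at most $2m^{-15}$.

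There are $O(\log^3m)$ trials and $m^{12}$ blocks. Up to any block, the accumulated distance is at most $O(m^{-3}\log^3m)+2m^{-3}\le m^{-2}$. In the surrogate, $z_j$ is uniform and independent of $W_j$, which proves the claim. ∎

### A.4 Errors of the hybrid model and of the baselines

For an event rule with uniform input $z$, define
$$V_0=\sum_{i=1}^L\mathbb E\operatorname{Var}(Y_i\mid Y_{<i}),\qquad V_1=\sum_{i=1}^L\mathbb E\operatorname{Var}(Y_i\mid z).$$
We use two rules. In both, the variance of $Y_i$ given $z$ does not depend on $z$.

**Proposition 8.** *For such rules, the Q+C model of Section 4.3 satisfies*
$$P\le\frac{Kv+V_1}{B}+\frac2{m^2}.$$
*Every classical-first system with $m$ bits and $q$ qubits satisfies*
$$P\ge\frac{Kv+V_0-\frac12q\ln2}{B}-\frac2{m^2}.$$

*Proof.* For the Q+C model, the opening phase has squared error at most 1 per step. It contributes at most $T_0/T\le m^{-2}$.

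With the correct key, each block has expected total error $Kv+V_1$. The quantum stage misses some $\sigma_i$ with probability at most $4u^2m^{-3}\le m^{-2}$. Such a failure adds at most $L\le B$ per block. This proves the first bound.

For a classical-first system, condition as in Section A.3. Each carrier is independent of everything before it, so the carriers of a block cost at least $Kv$.

During the events, the first register is a function of $W_j$ and the earlier events. Lemma 6 therefore applies with $W=W_j$ and with $\mathsf M$ the second register. The events cost at least
$$\sum_i\mathbb E\operatorname{Var}(Y_i\mid W_j,Y_{<i})-\tfrac12q\ln2 .$$

The sum is the expected total error of predictors that are functions of $(W_j,Y_{<i})$ with values in $[0,1]$. Their total error always lies in $[0,L]$. If $z_j$ were uniform and independent of $W_j$, its expectation would be at least $V_0$. By Lemma 7, it is at least $V_0-Lm^{-2}$.

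The average error in the main phase is thus at least $(Kv+V_0-\frac12q\ln2)/B-m^{-2}$, a quantity that is at most $1/4$. The main phase occupies at least a fraction $1-m^{-2}$ of the cycle, and all errors are nonnegative. Averaging over the conditioning proves the second bound. ∎

*Proof of Theorem 1.* Take $b=1$ and $\mathcal A=\{0,1/m\}$. Use the *exact rule*, with $L=n$ and $Y=z$. Then
$$v=\frac1{4m^2},\qquad V_0=\frac n4,\qquad V_1=0,\qquad B\le5m .$$
Proposition 8 gives $P\le3/m^2$ for Q+C.

For $q\le n/3$, we have $n/4-\frac12q\ln2\ge n/8$. Every baseline therefore has $P\ge n/(40m)-2/m^2\ge n/(50m)$. ∎

*Proof of Theorem 2, part 3.* Let $\mathcal A$ consist of $2^b$ equally spaced values, including 0 and 1. Use the exact rule with $n=\min\{m,\lfloor s/2\rfloor\}$. For large enough $c_0$, the hybrid has total memory at most $s$.

Since $B\le5m/b+n$, Proposition 8 with $q=0$ gives
$$\Gamma\ge\frac{n}{4(5m/b+n)}-\frac4{m^2}=\Omega\bigl(\min\{1,sb/m\}\bigr).$$
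The upper bound follows from part 1 and from the constant forecast $1/2$, whose MSE is at most $1/4$. ∎

### A.5 Attaining the leading constant

The exact rule saves $1/4$ in squared error per stored bit, whereas Lemma 6 allows $\ln2/2$. We close this gap by spreading the stored bits over many weakly predictable events.

**Lemma 9.** *For $0<\beta\le1/2$, there is an event rule with $L\le2n/\beta^2$ and*
$$V_0-V_1\ge(1-\beta^2)\frac{n\ln2}{2}-3\sqrt n .$$

*Proof.* Let
$$C_\beta=\frac{1+\beta}2\ln(1+\beta)+\frac{1-\beta}2\ln(1-\beta)=\sum_{k\ge1}\frac{\beta^{2k}}{2k(2k-1)} .$$
Then $\beta^2/2\le C_\beta\le\beta^2/(2(1-\beta^2))$. Set $L=\lfloor n\ln2/C_\beta\rfloor$.

Assign to each $z$ a codeword $c(z)\in\{0,1\}^L$. Generate $Y$ by flipping each bit of $c(z)$ independently with probability $(1-\beta)/2$. This gives $V_1=L(1-\beta^2)/4$.

Let $H$ be the relative entropy of the law of $Y$ with respect to the uniform law. A bit with mean $p$ has variance $1/4-(p-1/2)^2$. Pinsker's inequality and the chain rule therefore give $V_0\ge L/4-H/2$.

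To bound $H$, choose the codewords independently and uniformly. Put $\iota(c,y)=\ln\bigl(2^L\Pr[y\mid c]\bigr)$, and let $\iota_*=\iota(c(z),Y)$. For $z'\ne z$, averaging $e^{\iota(c(z'),Y)}$ over $c(z')$ gives 1. By Jensen's inequality,
$$\mathbb EH=\mathbb E\ln\Bigl(2^{-n}\sum_{z'}e^{\iota(c(z'),Y)}\Bigr)\le\mathbb E\ln\bigl(1+2^{-n}e^{\iota_*}\bigr)\le\ln2+\mathbb E\,(\iota_*-n\ln2)_+ .$$

The variable $\iota_*$ is a sum of $L$ independent terms of the form $\ln(1\pm\beta)$. Its mean is $LC_\beta\le n\ln2$, and its variance is at most $4\beta^2L\le8n\ln2$. Some codebook therefore has
$$H\le\ln2+\sqrt{8n\ln2}\le4\sqrt n .$$
For this codebook, $V_0-V_1\ge L\beta^2/4-2\sqrt n$. Substituting $L\ge2n\ln2\,(1-\beta^2)/\beta^2-1$ completes the proof. ∎

*Proof of Theorem 2, part 2.* Choose $n=s-O(\log^2m)=(1-o(1))s$ so that the hybrid has total memory at most $s$. Use $2^b$ equally spaced carrier values, including 0 and 1. Use the rule of Lemma 9 with $\beta=(sb/m)^{1/4}$, which tends to 0.

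Then
$$L\le\frac{2s}{\beta^2}=2\,\frac mb\sqrt{\frac{sb}m}=o(m/b),\qquad K=(1+o(1))\frac mb .$$
In particular, $L\le m$ as required. Proposition 8 with $q=0$ gives
$$\Gamma(s,m,b)\ge\frac{V_0-V_1}{K+L}-\frac4{m^2}\ge(1-o(1))\,\frac{\ln2}2\cdot\frac{sb}m .$$
Part 1 gives the matching upper bound. ∎

### A.6 The number of qubits

*Proof of Proposition 3.* Clip the forecasts to $[0,1]$, which cannot increase the error. Put $\xi=1/(Tm^2)$. The $q$-qubit density matrices lie in the trace-norm unit ball of a real space of dimension $4^q$. By the volume bound, they have a $\xi$-net of at most $(3/\xi)^{4^q}$ density matrices.

The classical simulator stores the $c$ bits and one point of this net. At the start of each cycle, it samples the bits from their true marginal law at that time and rounds the corresponding conditional quantum state to the net. This is valid because the true memory is independent of the coming cycle.

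At each step, the simulator samples the measurement outcomes, computes the next conditional state, and rounds again. Each rounding changes the law of all later forecasts by at most $\xi$, because quantum operations do not increase trace distance. At most $T$ roundings affect any forecast. Every expected squared error therefore changes by at most $T\xi=m^{-2}$.

An advantage above $m^{-2}$ thus requires $c+\lceil4^q\log(3Tm^2)\rceil>m$. For $c\le m/2$ and $T=m^{O(1)}$, this gives $4^q=\Omega(m/\log m)$. ∎
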